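# Number and amplitude of limit cycles emerging from the linear center at high perturbation orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the harmonic oscillator under weak polynomial perturbations of degree $n$. If the first non-vanishing Melnikov function has order $k$, Iliev's theorem allows at most $[k(n-1)/2]$ limit cycles. We prove that this number is attained, with arbitrarily prescribed amplitudes, for all $k\le n$ and for all $k\le 2n-60n^{2/3}$. This range is asymptotically optimal, since the amplitudes cannot be prescribed when $k\ge 2n+8$. All the constructions follow one strategy: we reduce the problem to a rank condition on trigonometric moments, and we verify that condition on sparse complex polynomials.

## 1. Introduction

A pendulum clock, a violin string and an electronic generator oscillate steadily because, over each period, they receive as much energy as they lose. In phase space such a motion is a *limit cycle* [1]. When the non-conservative forces are weak, the cycle stays close to an orbit of the conservative system, and the energy balance selects that orbit. If gains and losses cancel on every orbit in the first approximation, the selection is made at a higher order.

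The basic model is the perturbed linear center

$$\dot x=y+\epsilon f(x,y,\epsilon),\qquad \dot y=-x+\epsilon g(x,y,\epsilon).\tag{1}$$

Here $f$ and $g$ are real polynomials of degree at most $n\ge2$ in $(x,y)$, with coefficients analytic in $\epsilon$. Unless the return map is the identity, the orbit through $(a,0)$ returns to the positive $x$-axis at

$$a+\epsilon^k\beta_k(a)+O(\epsilon^{k+1}),\qquad \beta_k\not\equiv0 .$$

We call $k$ the *order* of the perturbation and $\beta_k$ its Melnikov function. The limit cycles emerging from the period annulus have amplitudes tending to zeros of $\beta_k$, and each simple positive zero produces a hyperbolic limit cycle.

López and López-Ruiz [2] solved the amplitude equation for $k=1$ and transported it to topologically equivalent centers. For arbitrary $k$, Iliev [3] proved that $\beta_k$ has at most

$$N_k=\left[\frac{k(n-1)}2\right]$$

positive zeros, counted with multiplicity, where $[\;]$ is the integer part. Upper bounds at every order were later found for degenerate and quasi-homogeneous centers [4, 5]. For fixed $n$ the true maximum stabilizes as $k$ grows [6], so Iliev's bound must eventually cease to be sharp. To our knowledge, its sharpness in all degrees was known only for $k\le3$.

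Other works give many limit cycles without addressing this question. Quadratic lower bounds near nonlinear centers go back to Ilyashenko [7]; see also [8, 9]. Lundberg [10] recently obtained on the order of $n^3$ cycles from concentric circles travelled at non-constant speed, a different unperturbed system from that in (1).

The aim of this work is to prove the following result.

**Theorem.** *(a) Assume that $k\le n$, or that $n$ is even and $k\le n+2$, or that $k\le 2n-60n^{2/3}$. For every nonzero real polynomial $P$ of degree at most $N_k$, there is a system (1) of order $k$ with $\beta_k(a)=aP(a^2)$. Hence the maximum number of limit cycles emerging at order $k$ is exactly $N_k$, and their limiting amplitudes can be any $N_k$ distinct positive numbers.*

*(b) If $N\ge n^2+3n-4$, the $N$-tuples of amplitudes that can emerge from the linear center in degree $n$, at any order, form a set of Lebesgue measure zero. In particular, the conclusion of (a) is false for every $k\ge2n+8$.*

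In Section 2 we reduce part (a) to a rank condition. In Section 3 we verify this condition in three cases and prove part (b). Section 4 contains the conclusions.

## 2. Amplitudes and Trigonometric Moments

It will be enough to use systems of the form

$$\dot x=H_y+\epsilon\eta\,xU,\qquad \dot y=-H_x+\epsilon\eta\,yU,\qquad H=\tfrac12(x^2+y^2)+\epsilon K .\tag{2}$$

The polynomial $K$ has only terms of degrees $3,\dots,n+1$, the polynomial $U$ has degree at most $n-1$, and $\eta$ is a small parameter. We use polar coordinates $(r,\theta)$ and write $\langle\cdot\rangle$ for the mean over $\theta$. Instead of $U$ we take as datum the divergence $F=2U+rU_r$ of $(xU,yU)$, which is an arbitrary polynomial of degree at most $n-1$.

Since $\dot H=\epsilon\eta\,U rH_r$ and $\dot\theta=-H_r/r$, removing the time gives

$$\frac{dH}{d\theta}=-\epsilon\eta\,r^2U.\tag{3}$$

We use the radial coordinate $s=r\sqrt{1+2\epsilon K/r^2}$, so that $H=s^2/2$, and we allow $r$ and $s$ to be negative. Let

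$$\mathcal R(a)=a+\sum_{i\ge0}\rho_i\,a^{i+1}$$

be the return map in this coordinate. It is analytic on any fixed bounded interval when $\epsilon$ is small. Since $s=r+O(\epsilon)$, using $s$ changes neither the order nor the Melnikov function. We need three properties of $\mathcal R$; the first two are those behind Iliev's bound.

**Size of the coefficients.** Rescale $r$ and $s$ by the initial value $a$. Then (3) depends on $\epsilon$ and $a$ only through $\epsilon,\epsilon a,\dots,\epsilon a^{n-1}$, and it does so analytically. Thus $\mathcal R(a)/a-1$ is an analytic function of these $n$ quantities and of $(K,F,\eta)$. It vanishes when $\eta=0$ and when the $n$ quantities vanish.

It follows that the coefficient of $\epsilon^l$ in $\mathcal R$ is a polynomial in $a$ of degree at most $l(n-1)+1$. It also follows that $\rho_{2j}$ is divisible by $\eta\,\epsilon^{m_j+1}$, where

$$m_j=\min\{m\ge0:\ 2j\le(m+1)(n-1)\}.$$

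**Parity.** Equation (3) is invariant under $(s,\theta)\mapsto(-s,\theta+\pi)$. Therefore $\mathcal R=T\circ T$, where $T(a)=-a+O(\epsilon)$ is minus the half-turn map. The identity $\mathcal R\circ T=T\circ\mathcal R$ shows that the first non-vanishing term in the $\epsilon$-expansion of $\mathcal R(a)-a$ is odd in $a$.

The degree bound and the parity remain valid when $K$ and $F$ depend analytically on $\epsilon$.

**The term linear in $\eta$.** By (3), this term is $2\pi\epsilon/a$ times the mean of $r^2U$ along the oval $H=h=a^2/2$. The derivative of $r^2U$ with respect to $r^2/2$ is $F$. Lagrange's inversion formula for $r^2/2=h-\epsilon K$ then gives

$$\partial_\eta\mathcal R(a)\big|_{\eta=0}=\frac{2\pi\epsilon}{a}\sum_{m\ge0}\frac{(-\epsilon)^m}{m!}\,\partial_h^{\,m-1}\langle FK^m\rangle .\tag{4}$$

Here $\partial_h^{-1}=\int_0^h$, and each moment $\langle FK^m\rangle$ is regarded as a polynomial in $r^2=2h$. Define

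$$\Lambda_j(K,F)=\text{coefficient of } r^{2(j+m_j)} \text{ in } \langle FK^{m_j}\rangle .$$

By (4), the analytic function $\tilde\rho_j=\rho_{2j}/(\eta\,\epsilon^{m_j+1})$ reduces at $\eta=\epsilon=0$ to a nonzero constant times $\Lambda_j$.

These properties lead to the following criterion.

**Criterion.** *Suppose that $\Lambda_0,\dots,\Lambda_{N_k}$ vanish at a real pair $(K_0,F_0)$ and have linearly independent differentials there. Then every nonzero function $aP(a^2)$ with $\deg P\le N_k$ is the Melnikov function of a system (1) of order $k$.*

*Proof.* Write $P(a^2)=\sum_j P_ja^{2j}$. For $j\le N_k$ we have $m_j\le k-1$. By the implicit function theorem, the equations

$$\tilde\rho_j(K,F,\eta,\epsilon)=\eta\,\epsilon^{k-1-m_j}P_j,\qquad 0\le j\le N_k,$$

have a real solution $(K,F)$ near $(K_0,F_0)$ that is analytic in $(\eta,\epsilon)$. Fix a small $\eta\neq0$. Then (2) is a system (1), and $\rho_{2j}=\eta^2\epsilon^kP_j$ for $j\le N_k$.

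Since $P\ne0$, the order $l$ of this system is at most $k$. Its Melnikov function is odd and has degree at most $l(n-1)+1$, so it is determined by the $\rho_{2j}$ with $j\le N_l\le N_k$. Hence $l=k$ and $\beta_k=\eta^2aP(a^2)$. Rescaling $\epsilon$ removes the factor $\eta^2$. ∎

Taking $P(a^2)=\prod_{i=1}^{N_k}(a^2-a_i^2)$ gives $N_k$ hyperbolic limit cycles with limiting amplitudes $a_i$, and Iliev's theorem excludes more. So part (a) follows once a pair $(K_0,F_0)$ is found. The use of independent linear parts of return-map coefficients is classical [11]. Here we also keep track of their exact order in $\epsilon$.

We now put the rank condition in a convenient form. Set

$$t=e^{\mathrm i\theta},\qquad u=1/r,\qquad \hat F=u^{n-1}F,\qquad \hat K=u^{n+1}K .$$

Allowing complex coefficients, $\hat F$ and $\hat K$ are arbitrary combinations of the monomials $u^et^c$ with $e\ge0$ and $e+c\equiv n+1\pmod 2$, subject to

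$$e+|c|\le n-1\ \text{ for }\hat F,\qquad e+|c|\le n+1,\ \ e\le n-2\ \text{ for }\hat K.\tag{5}$$

For $m=m_j$, the number $\Lambda_j$ is the coefficient of $u^{(m+1)(n-1)-2j}$ in $\langle\hat F\hat K^m\rangle$. The $\Lambda_j$ with $m_j=0$ are the coefficients of $\langle F\rangle$, which can be varied freely. When $m_j\ge1$, the exponent of $u$ is less than $n-1$. The differentials are therefore independent if the following condition holds.

**(R)** The variations $(\delta K,\delta F)$ with $\langle\delta F\rangle=0$ produce every vector

$$\big(\delta\langle\hat F\hat K^m\rangle \bmod u^{n-1}\big)_{m=1}^{k-1}$$

whose $m$-th component, as a function of $u$, has the parity of $(m+1)(n+1)$.

Finally, (R) may be checked at a complex point. Suppose that $(K_0,F_0)$ depends polynomially on some parameters, is real when they are real, and annihilates all the $\Lambda_j$. If (R) holds for one complex value of the parameters, then a maximal minor of the Jacobian is a nonzero polynomial in them. That minor is also nonzero at some real value, where the Criterion applies.

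## 3. Limit Cycles emerging at Higher Orders

### 3.1 Orders up to the degree

We first take $F_0=0$ and $K_0$ arbitrary. The variation of the $m$-th moment is then $\langle\hat F\hat K_0^m\rangle$, where we write $F$ for $\delta F$.

We shall choose $\hat K_0$ with all its exponents of $t$ congruent to $1$ modulo an integer $q\ge k$. For $1\le m<k$, the $m$-th moment then involves only the coefficients of $t^{-m}$ and $t^{q-m}$ in $\hat F$. Different moments involve different coefficients, so they can be treated separately.

The polynomial $\hat K_0$ will depend on a polynomial $\psi(v)$, where $v=u^2$. Surjectivity for a given $m$ is a Zariski open condition on $\psi$. It is therefore enough to find a suitable $\psi$ for each $m$.

**Case 1: (even degree, $k\le n+2$)**

$$\hat K_0=t\,\psi(v)+t^{-n-1},\qquad \deg\psi<n/2,\qquad q=n+2 .$$

Let $e_0\in\{0,1\}$ be congruent to $m+1$ modulo 2. By (5), the coefficients of $t^{-m}$ and $t^{q-m}$ in $\hat F$ are $u^{e_0}A(v)$ and $u^{e_0}B(v)$, where $A$ and $B$ are arbitrary polynomials with

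$$\deg A<\mu=\left[\tfrac{n+1-m}2\right],\qquad \deg B<\nu=\left[\tfrac{m-1}2\right].$$

The number of coefficients to be controlled is $n/2-e_0=\mu+\nu$, and

$$\langle\hat F\hat K_0^m\rangle=u^{e_0}\psi^{m-1}(\psi A+mB).$$

Take $\psi=1$ if $\mu\nu=0$, and $\psi=1+v^\nu$ otherwise. Then $\psi$ is invertible modulo $v^{\mu+\nu}$.

If $\mu\nu=0$, surjectivity is immediate. Otherwise, $B$ controls the first $\nu$ coefficients of $\psi A+mB$. The next $\mu$ coefficients are $A_i+A_{i+\nu}$ for $0\le i<\mu$, where $A_i$ is the coefficient of $v^i$ in $A$. This is a triangular system with unit diagonal, so (R) holds.

**Case 2: (odd degree, $k\le n$)**

$$\hat K_0=t\,\big(t^n+u\,\psi(v)+t^{-n}\big),\qquad \deg\psi<(n-1)/2,\qquad q=n .$$

One of the exponents $-m$ and $n-m$ is even and the other is odd. By (5), the corresponding coefficients of $\hat F$ are $A(v)$ and $uB(v)$. They are arbitrary subject to $\deg A<\mu$ and $\deg B<\nu$, where $\mu\ge1$ and $\mu+\nu=(n+1)/2$.

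Put $\xi=u\psi$. The coefficients of $t^0$ and $t^{-n}$ in $(t^n+\xi+t^{-n})^m$ are polynomials in $\xi$. The one that multiplies $A$ has the form $\phi(\xi^2)$, and the one that multiplies $uB$ has the form $\xi\tilde\phi(\xi^2)$, with $\phi(0)>0$ and $\tilde\phi(0)>0$. Thus

$$\langle\hat F\hat K_0^m\rangle=\phi(v\psi^2)\,(A+v\chi B),\qquad \chi=\psi\,\frac{\tilde\phi(v\psi^2)}{\phi(v\psi^2)} .$$

The $i$-th Taylor coefficient of $\chi$ is a nonzero constant times the $i$-th coefficient of $\psi$, plus a polynomial in the preceding coefficients of $\psi$. We can therefore choose $\psi$ so that $\chi\equiv v^{\mu-1}$ modulo $v^{(n-1)/2}$. Since $A+v^\mu B$ takes all values modulo $v^{(n-1)/2}$, condition (R) holds.

This proves part (a) in its first two ranges. For even $n$ and $k=n+2$, the number of cycles is $n(n+1)/2-1$. This is the number of ovals that Ilyashenko [7] could prescribe for a generic Hamiltonian of degree $n+1$. Here they are circles of the linear center.

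### 3.2 Orders up to almost twice the degree

When $F_0=0$, only the $n(n+1)/2$ coefficients of $F$ enter the Jacobian. To use the coefficients of $K$ as well, we need a pair with $F_0\neq0$ whose moments all vanish. We obtain one from the composition condition, a standard source of vanishing moments in the center problem [12].

**Case 3: ($k\le2n-60n^{2/3}$)**

Since $k\ge1$, we have $n^{1/3}>30$. Put $p=1$ if $n$ is even and $p=2$ if $n$ is odd. Choose an integer $q\equiv n\pmod2$ with $n^{2/3}\le q<n^{2/3}+2$, and define

$$d=p(q+1),\quad d'=p(q-1),\quad b=\left\lceil\frac{n-1}{2d}\right\rceil-5,\quad L=2d'(b-1),\quad J=\left[\frac Lq\right]-2 .$$

Then $p$ and $q$ are coprime, $d\equiv n+1\pmod 2$, and

$$2d(b+4)<n-1\le2d(b+5).\tag{6}$$

From (6) we get

$$L\ge\frac{q-1}{q+1}(n-1)-24(q-1)\ge n-24q-2n^{1/3}.$$

Consequently

$$q(2J-3)>2L-9q\ge2n-57q-4n^{1/3}>2n-60n^{2/3}\ge k.\tag{7}$$

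In particular $b\ge2$ and $J\ge2$. Also $L<n$, so $J\le n^{1/3}\le q-3$.

**The family.** Let $w(x,y)$ be a polynomial of degree at most $d$. Put

$$\hat w=u^dw,\qquad X=\hat w^2,\qquad Y=u^{2d}.$$

Let $\mathcal P_i$ denote the polynomials in $X,Y$ of total degree at most $i$. For $C\in\mathcal P_b$, take

$$\hat K_0=\hat w,\qquad \hat F_0=C(X,Y)\,\partial_\theta\hat w.\tag{8}$$

This means that $K_0=r^{n+1-d}w$, and that $F_0$ is a combination of the terms $r^{\,n-1-d(2i+2j+1)}w^{2i}\partial_\theta w$ with $i+j\le b$. All these exponents of $r$ are even and positive, and $n+1-d\ge3$. Hence $K_0$ and $F_0$ are admissible polynomials, and they are real when $w$ and $C$ are real. Each $\hat F_0\hat K_0^m$ is a derivative in $\theta$, so all the moments vanish. It remains to verify (R) for one complex pair $(w,C)$.

Define

$$W=\big(\mathbb C[u]/(u^{n-1})\big)^{k-1},\qquad \mathcal M(E)=\big(\langle E\,\partial_\theta\hat w^m\rangle\big)_{m=1}^{k-1}\in W .$$

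The map $\mathcal M$ is $\mathbb C[u]$-linear. Integration by parts shows that the variation $\delta\hat F=-\partial_\theta E_1$, $\delta\hat K=E_2$ changes the moments by $\mathcal M(E_1+CE_2)$.

Let $\mathcal T$ be the span of all $u^et^c$ with $e\ge0$ and $e+|c|\le n-2$, with no parity restriction. We shall prove that

$$\mathcal M(\mathcal T+C\,\mathcal T)=W.\tag{9}$$

This implies (R). Indeed, the involution $(u,t)\mapsto(-u,-t)$ fixes $C$ and multiplies $\hat w$ by $(-1)^{n+1}$. A vector with the parity required in (R) is therefore still attained after we discard from $E_1$ and $E_2$ the monomials with $e+c\not\equiv n+1$. What remains satisfies (5).

**Step 1: the moments of a binomial.** The mean $\langle t^c(t^p+t^{p-q})^m\rangle$ vanishes unless $c\equiv-pm\pmod q$. The matrix of these means, with rows $m$ and columns $c$, therefore splits into blocks indexed by the residue $m_0\in\{0,\dots,q-1\}$ of $m$. For $m=m_0+lq$ and $c=qj-pm_0$, the entry is

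$$\binom{m}{pl+j}.\tag{10}$$

We claim that *in each block the rows $0\le l\le2J-4$ are linearly independent on the columns $|j|\le J$.* By (7) these rows include all $m<k$, and these columns satisfy $|c|\le L$. The argument works for either value of $p$ coprime to $q$.

Put $\alpha_i=pl+i$ and $\alpha'_i=(q-p)l+m_0+1-i$, regarded as polynomials in $l$. Then

$$\binom m{pl+j}=\frac{m!}{(pl+J)!\,(m-pl+J)!}\prod_{-J<i\le j}\alpha'_i\prod_{j<i\le J}\alpha_i ,$$

also when the binomial coefficient is zero. Such products are familiar from Krattenthaler's determinant lemma [13]. Here the factors may have common roots, so we compute their span directly.

For $-J\le\nu\le J$, let $S_\nu$ be the span of the polynomials

$$\prod_{-J<i\le j}\alpha'_i\prod_{j<i\le\nu}\alpha_i,\qquad -J\le j\le\nu .$$

Then $S_{-J}=\mathbb C$ and $S_\nu=\alpha_\nu S_{\nu-1}+\mathbb C\,\Omega_\nu$, where $\Omega_\nu=\prod_{-J<i\le\nu}\alpha'_i$.

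We show by induction that $S_\nu$ consists of all multiples of a polynomial $D_\nu$ that have degree at most $\nu+J$. Start with $D_{-J}=1$. If the statement holds for $\nu-1$, then $D_{\nu-1}$ divides $\Omega_{\nu-1}$, and hence $\Omega_\nu$. Among the multiples of $D_{\nu-1}$ of degree at most $\nu+J$, the space $\alpha_\nu S_{\nu-1}$ is the hyperplane of multiples of $\alpha_\nu D_{\nu-1}$. If $\Omega_\nu$ lies outside this hyperplane, take $D_\nu=D_{\nu-1}$. Otherwise take $D_\nu=\alpha_\nu D_{\nu-1}$.

The second alternative requires $\alpha_\nu$ to be proportional to some $\alpha'_i$ with $-J<i\le\nu$, that is,

$$(q-p)\,\nu/p=m_0+1-i .$$

This is impossible for $\nu\le0$, when the right side is positive. The right side is also at most $q+J-1\le2q-4$, so $1\le\nu\le4$. Thus $D_J$ has degree at most four and no root $l\ge0$. By interpolation, the elements of $S_J$ take arbitrary values at $l=0,\dots,2J-4$. This proves the claim.

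**Step 2: the choice of $w$.** Take

$$\hat w=\gamma\,t^{d}+t^p+(p-1)\,u\,t^{p-q}+t^{-d'} .\tag{11}$$

Each monomial satisfies $e+|c|\le d$ and $e+c\equiv d\pmod2$, so $w$ is a complex polynomial of degree at most $d$. Let $T_N$ be the $\mathbb C[u]$-span of the $t^c$ with $|c|\le N$. We show that for some $\gamma\neq0$,

$$\mathcal M(T_{2L})=W,\qquad \mathcal M(T_L)\supset Y^3W.\tag{12}$$

It suffices to prove the corresponding statements for the $k$ moments $\langle E\hat w^m\rangle$, $0\le m<k$, modulo $u^{n-1}$. Indeed, a vector with zero first component then has a preimage of zero mean, and this preimage equals $-\partial_\theta E'$ for some $E'$ in the same space.

If $p=1$, the matrix $\langle t^c\hat w^m\rangle$ with $|c|\le L$ does not depend on $u$. By Step 1 it has rank $k$ at $\gamma=0$, and hence for all but finitely many $\gamma$. Both statements follow.

Now let $p=2$. At $u=\gamma=0$ we have $\hat w=t^2+t^{2-2q}$. Apply Step 1, with $p=1$, in the variable $t^2$. It shows that the matrix with $|c|\le2L$ has rank $k$. For all but finitely many $\gamma$, one of its maximal minors is therefore a unit modulo $u^{n-1}$. This gives the first statement.

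For the second statement, note that all the exponents of $t$ in (11) are congruent to $2$ modulo $q$. The matrix thus has the same block structure as in Step 1. At $\gamma=0$, the entry $(l,j)$ of a block is the coefficient of $\tau^{2l+j}$ in $(1+u\tau+\tau^2)^m$. This is a polynomial in $u$ of degree at most $2l+j$, and its coefficient of $u^{2l+j}$ is (10).

By Step 1, each block therefore has a maximal minor that is a nonzero polynomial in $u$ at $\gamma=0$. The minor has size at most $2J$ and its entries have degree at most $5J$, so its degree is at most

$$10J^2\le10n^{2/3}\le6d .$$

For all but finitely many $\gamma$, this minor still vanishes to order at most $6d$ at $u=0$. By Cramer's rule, the image of the block contains all multiples of $u^{6d}=Y^3$. This proves (12), and we fix such a $\gamma\neq0$.

**Step 3: the choice of $C$.** Let $\mathcal E$ be the span of the $u^et^c$ with $0\le e<2d$ and $-2d'\le c<2d$. The extreme terms of $X$ in $t$ are $\gamma^2t^{2d}$ and $t^{-2d'}$, whose coefficients are nonzero constants. By successive division from both ends, every Laurent polynomial over $\mathbb C[u]$ with exponents in $[-2d'I,2dI)$ belongs to $\sum_{i<I}\sum_{j\ge0}\mathcal EX^iY^j$. In particular,

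$$T_{2L}\subset\sum_{i<2b,\ j\ge0}\mathcal EX^iY^j,\qquad T_L\subset\sum_{i<b-1,\ j\ge0}\mathcal EX^iY^j.\tag{13}$$

The monomials of $\mathcal EX^iY^j$ satisfy $e+|c|\le2d(i+j+2)-2$. By (6) we obtain $\mathcal E\mathcal P_{b+2}\subset\mathcal T$, and also $Y^{b+5}W=0$. We take

$$C=(1+\sigma X+Y)^b$$

with $\sigma\ne0$ small, and we put

$$V=\mathcal M\big(\mathcal E\,(\mathcal P_{b+2}+C\,\mathcal P_{b+2})\big).$$

To obtain (9), we show that $V+Y^3W=W$ and that $V\supset Y^3W$.

For the first assertion, division by $(1+\sigma X)^b$ writes any polynomial in $X$ of degree less than $2b$ as $A+CB$ modulo $Y$. Here $A$ and $B$ are polynomials in $X$ of degree less than $b$. Multiply by $Y^j$ and use (12) and (13). We get

$$Y^jW\subset V+Y^{j+1}W\qquad\text{for } j=0,1,2,$$

and hence $V+Y^3W=W$.

For the second assertion we use Stanley's theorem [14]. *In the graded algebra $\mathbb C[x_1,\dots,x_N]/(x_1^{a_1},\dots,x_N^{a_N})$, with top degree $D=\sum(a_i-1)$, multiplication by $(x_1+\dots+x_N)^{D-2i}$ is a bijection from degree $i$ to degree $D-i$, for $0\le i\le D/2$.*

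Apply it, in independent variables, to

$$\mathbb C[X,Y,Z]/(X^{b-1},Y^{b+2},Z^b),$$

where $D=3b-2$. Multiplication by $(X+Y+Z)^b$ maps degree $b-1$ onto degree $2b-1$. Now set $Z=1$. For $i<b-1$ and $j<b+2$ we have $i+j\le2b-1$, so there are $A,B\in\mathcal P_{b-1}$ with

$$A+(1+X+Y)^bB\equiv X^iY^j\pmod{X^{b-1},\,Y^{b+2}} .$$

Replace $X$ by $\sigma X$ and multiply by $\sigma^{-i}Y^3$. We find that $\mathcal P_{b+2}+C\,\mathcal P_{b+2}$ contains a polynomial congruent modulo $Y^{b+5}$ to

$$X^iY^{j+3}+\sigma Y^3Q_{ij}(X,Y,\sigma),\tag{14}$$

where $Q_{ij}$ is a polynomial. The remaining monomials $X^iY^j$, with $i<b-1$ and $j<3$, already belong to $\mathcal P_{b+2}$.

Let $\omega\in Y^3W$. By (12) and (13), it is the image under $\mathcal M$ of an element of $\sum\mathcal EX^iY^j$, with $i<b-1$ and $j<b+5$. Replace each monomial whose exponent of $Y$ is at least 3 by the corresponding expression (14). This shows that $V$ contains a vector

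$$\omega+\sigma\,\omega'(\sigma),\qquad \omega'(\sigma)\in Y^3W,$$

where $\omega'$ is polynomial in $\sigma$. Let $\omega$ run over a basis of $Y^3W$. For small $\sigma$, the resulting vectors again form a basis of $Y^3W$. Hence $V\supset Y^3W$.

Therefore $V=W$, and (9) holds. This completes the proof of part (a).

### 3.3 The number of amplitudes that can be prescribed

Part (b) is a dimension count, in the spirit of the description of Melnikov functions as points of an exceptional divisor in [6].

Consider a sequence of vector fields of degree at most $n$ tending to the linear center. Suppose that they have limit cycles tending to the circles of radii $0<a_1<\dots<a_N$. An affine change of variables and a rescaling of time, both tending to the identity, followed by a rotation, bring each field to the form

$$\dot z=(\alpha-\mathrm i)z+\sum_{2\le i+j\le n}A_{ij}z^i\bar z^j,\qquad \alpha,\ A_{20}\in\mathbb R .$$

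These changes do not affect the limiting radii. The real parameter vector $\lambda$ of this family has dimension $n^2+3n-4$, and it tends to zero along the sequence.

Fix an integer $R$ with $1/R<a_1$ and $a_N<R$. Choose a closed box $\mathcal B$ about $\lambda=0$ such that the displacement function $\Delta(a,\lambda)$ is analytic near $[1/R,R]\times\mathcal B$. The set

$$S=\big\{(\lambda,s_1,\dots,s_N)\in\mathcal B\times[1/R,R]^N:\ \Delta(\cdot,\lambda)\not\equiv0,\ \ \Delta(s_i,\lambda)=0\text{ for all }i\big\}$$

is bounded and subanalytic. We use two standard facts about such sets [15]: a projection with finite fibers preserves dimension, and a nonempty set $S$ satisfies $\dim(\bar S\setminus S)<\dim S$.

The projection of $S$ to $\mathcal B$ has finite fibers, so $\dim S\le n^2+3n-4$. Since $\Delta(\cdot,0)\equiv0$, the point $(0,a_1,\dots,a_N)$ belongs to $\bar S\setminus S$. Letting $R$ vary, we see that the attainable tuples lie in a countable union of subanalytic sets of dimension at most $n^2+3n-5$.

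Therefore these tuples have measure zero when $N\ge n^2+3n-4$. For $k\ge2n+8$ we have

$$N_k\ge(n+4)(n-1)=n^2+3n-4,$$

and part (b) follows.

## 4. Conclusions

The first-order amplitude equation of [2] gives $[(n-1)/2]$ limit cycles for the linear center. We have shown that at order $k$ the exact number is $[k(n-1)/2]$, with arbitrary amplitudes, throughout the ranges $k\le n$ and $k\le2n-60n^{2/3}$. In particular, for each order $k$, Iliev's bound is sharp in every degree $n\ge k$.

The largest order at which these amplitudes can all be chosen freely is $2n+O(n^{2/3})$. The largest number of amplitudes that can be chosen freely, at any order, lies between $n^2-O(n^{5/3})$ and $n^2+3n-5$. Both quantities are thus determined asymptotically. The constant 60 has not been optimized, and Case 3 extends the earlier cases only for very large $n$.

Part (b) restricts the positions of the cycles and does not bound their number. Whether $N_k$ cycles with specially related amplitudes can emerge for some $k\ge2n+8$ is not decided here, nor is the exact last order for which part (a) holds.
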